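# Abelian varieties isogenous to a power over an arbitrary finite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marseglia classified the abelian varieties isogenous to $B^r$ when $B$ is ordinary or defined over a prime field, its characteristic polynomial is square-free, and its Frobenius order is Bass. For an arbitrary abelian variety $B$ over an arbitrary finite field, we determine exactly when finitely many indecomposable varieties suffice for such a classification, and we give the classification in that case. The number of isomorphism classes is then a quasi-polynomial in $r$. In all other cases it grows at least exponentially. We also determine all simple $B$ such that every variety isogenous to a power of $B$ is a product of simple ones.

## 1. Introduction

Let $B\neq0$ be an abelian variety over $\mathbb F_q$, where $q=p^a$. All morphisms are defined over $\mathbb F_q$. Let $P$ be the *minimal* polynomial of the Frobenius of $B$. Put
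$$K=\mathbb Q[x]/(P)=\mathbb Q[\pi],\qquad \bar\pi=q/\pi,\qquad R=\mathbb Z[\pi,\bar\pi],$$
and let $\mathcal O$ be the maximal order of $K$. Let $N(r)$ be the number of isomorphism classes of varieties isogenous to $B^r$. We say that $B$ has the *product property* if, for every $r$, each such variety is isomorphic to a product of $r$ varieties isogenous to $B$.

### Previous results

Suppose that $B$ has square-free characteristic polynomial, that $B$ is ordinary or $q=p$, and that $R$ is Bass. Marseglia [M1, Theorem 4.1 and Corollary 4.3] proved that $B$ has the product property. He also proved that the varieties isogenous to $B^r$ correspond to pairs $(S_1\subseteq\dots\subseteq S_r,[I])$, where the $S_i$ are over-orders of $R$ and $[I]\in\operatorname{Pic}(S_r)$. Powers of elliptic curves are treated in [Ka] and [JKPRST]. The equivalence in the latter paper holds for supersingular curves only over $\mathbb F_p$ and, for rational Frobenius, over $\mathbb F_{p^2}$.

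The categorical equivalence behind Marseglia's theorem has since been extended to all isogeny classes by Centeleghe–Stix [CS] and Rybakov [Ry]. Xue–Yu [XY] give an adelic description. There are algorithms for any one isogeny class that is ordinary, or defined over $\mathbb F_p$ without real roots [M2], or has commutative endomorphism algebra [BKM]. These works do not classify the Dieudonné modules that occur as $r$ varies.

### New results

Normalize the valuation $v$ of $\overline{\mathbb Q}_p$ by $v(p)=1$. Let $u\in\mathbb Z$ be the sum of $v(\alpha)$ over the roots $\alpha$ of $P$ with $v(\alpha)<a/2$. Let $\delta$ be the number of roots with $v(\alpha)=a/2$. Put
$$\mu=\sum_{P(\alpha)=0}\min\bigl(v(\alpha),\,a-v(\alpha)\bigr)=2u+\frac{a\delta}{2}.$$

If $B$ is not ordinary, then $\mathfrak p=(p,\pi,\bar\pi)$ is a maximal ideal of $R$. We call $\mathfrak p$ *special* if $a\ge2$. Every other maximal ideal, including $\mathfrak p$ when $a=1$, is called *plain*.

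* For plain $\mathfrak l$, put $m(\mathfrak l)=\dim_{R/\mathfrak l}\mathcal O/\mathfrak l\mathcal O$. Call $\mathfrak l$ *admissible* if $m(\mathfrak l)\le3$ and $\dim_{R/\mathfrak l}\mathfrak l\mathcal O/(\mathfrak l+\mathfrak l^2\mathcal O)\le1$.
* For special $\mathfrak p$, put $m(\mathfrak p)=\mu$. Call $\mathfrak p$ *admissible* if $\mu\le3$ and we are not in the following *exceptional case*: $a=2$, $u=0$, $\delta=3$, and the three units $\alpha/p$ have the same image in $\overline{\mathbb F}_p$.

**Theorem A.** *For every $B$ the following are equivalent.*

1. *Every maximal ideal of $R$ is admissible.*
2. *Up to isomorphism, there are only finitely many indecomposable abelian varieties whose Frobenius is killed by $P$.*
3. *Some power of $B$ has the product property.*
4. *$N(r)$ is a quasi-polynomial for $r\ge2$.*
5. *$\liminf_{r\to\infty}r^{-1}\log N(r)=0$.*

*Moreover, if $m(\mathfrak l)\ge5$ for some $\mathfrak l$, then $\log N(r)\asymp r^2$ as $r\to\infty$.*

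Put $d=p[\mathcal O:R]$, and let $\Sigma$ be the set of maximal ideals containing $d$. Let $\mathcal X$ be the set of isomorphism classes of indecomposable Tate and Dieudonné lattices at the ideals of $\Sigma$ (see §2). The *type* $\tau(A)\in\mathbb N^{(\mathcal X)}$ of $A$ records their multiplicities. Section 5 attaches a finite class group $\operatorname{Cl}(\tau)$ of $K$ to each type $\tau$ in the isogeny class of $B^r$. This group depends only on the support of $\tau$.

**Theorem B.** *Suppose that every maximal ideal is admissible.*

(a) *The set $\mathcal X$ is finite. Let $r\ge2$, or let $r\ge1$ if $P$ has no real root. The isomorphism classes of varieties isogenous to $B^r$ are in bijection with the pairs $(\tau,c)$, where $\tau\in\mathbb N^{\mathcal X}$ gives the same rational modules as $B^r$ and $c\in\operatorname{Cl}(\tau)$.*

(b) *At a special ideal, one of the following cases occurs. The last column has one entry for each indecomposable Dieudonné lattice, namely its rank over $W=W(\mathbb F_q)$.*

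| Case | $(u,\delta,a)$ | $\mu$ | Ranks |
|---|---|---|---|
| I | $(1,0,a)$ | 2 | $ae,\ ae,\ 2ae$ |
| II | $(0,1,2)$ | 1 | $2$ |
| III | $(0,1,4)$ | 2 | $2,\ 4$ |
| IV | $(0,2,2)$, $K_{\mathfrak p}$ split or unramified | 2 | $2,\ 2$, and $2n+1$ times $4$ |
| IV | $(0,2,2)$, $K_{\mathfrak p}$ ramified | 2 | $2$, and $2n+2$ times $4$ |
| V | $(0,2,3)$ or $(0,1,6)$ | 3 | $2,\ 4,\ 6,\ 6,\ 6$ |
| VI | $(1,1,2)$ or $(0,3,2)$ | 3 | finitely many (not listed) |

*Here $e$ is the number of roots with $0<v(\alpha)<a/2$, and $p^n=[\mathcal O_{\mathfrak p}:\mathbb Z_p[\pi/p]]$. Case VI does not occur for simple $B$.*

For plain $\mathfrak l$, an *atom* is a nonzero lattice of constant rank over the completion $R_{\mathfrak l}$ that is not a direct sum of two nonzero lattices of constant rank. For admissible $\mathfrak l$, let $\rho(\mathfrak l)$ be the largest rank of an atom. By Lemma 6.1, $\rho(\mathfrak l)\le3$, and $\rho(\mathfrak l)=1$ exactly when $R_{\mathfrak l}$ is Bass.

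**Theorem C.** *Suppose that $B$ is simple or has square-free characteristic polynomial, and write that polynomial as $P^s$. Then $B$ has the product property if and only if both of the following hold:*

(i) *every plain $\mathfrak l$ is admissible, and $\rho(\mathfrak l)!$ divides $s$;*

(ii) *$B$ is ordinary, or $a=1$, or both $s=a$ and $\mu\le2$.*

For $s=1$, this says that Marseglia's remaining hypotheses are necessary. For $s>1$, there are new cases with $a$ arbitrarily large, and cases where $R$ is not Bass. Ordinary means that $p$ does not divide the middle coefficient. The next case has an equally explicit answer.

**Corollary D.** *Let $a\ge3$. Let $P$ be a square-free $q$-Weil polynomial without real roots whose middle coefficient is divisible by $p$ exactly once. Suppose that $R$ is Bass. For each $r\ge1$, the isomorphism classes of abelian varieties with characteristic polynomial $P^{ar}$ are in bijection with the pairs*
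$$(S_1\subseteq\dots\subseteq S_{ar},\ [I]\in\operatorname{Pic}(S_{ar})),$$
*where the $S_i$ are over-orders of $R$, and the number of $i$ with $S_i$ non-maximal at $\mathfrak p$ is divisible by $a$.*

**Credit for methods.** At plain ideals, admissibility is the classical criterion of Drozd–Roiter and Jacobinski. So for ordinary $B$, or for $q=p$, the equivalence (1)⇔(2) follows from known results. The local-to-global arguments are also classical in nature. The main new work is at the special ideal, where the relevant order is noncommutative.

Drozd and Kirichenko [DK] give an abstract finiteness criterion for local orders in terms of the intersection of all maximal over-orders. We do not use it. We use the Bass–Drozd–Kirichenko rejection lemma and the reduction of lattices to subspace problems, as in [LW]. A guide was the analogy between the case $\pi=p^h$ and the Grassmannian categories for $\operatorname{Gr}(h,2h)$ of [JKS], which have finite type exactly when $h\le3$.

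## 2. Local orders

A subscript $\mathfrak l$ denotes completion. A *lattice* over an order is a finitely generated left module without $\mathbb Z$-torsion. The Krull–Schmidt theorem holds for lattices over $\mathbb Z_\ell$-orders.

Let $A$ be an abelian variety whose Frobenius is killed by $P$. Its dual Tate modules and its contravariant Dieudonné module split into components $H_{\mathfrak l}(A)$, indexed by the maximal ideals of $R$.

For $\mathfrak l\nmid p$, the component is a lattice over $\Lambda_{\mathfrak l}=R_{\mathfrak l}$. For $\mathfrak l\mid p$, let $\sigma$ be the Frobenius automorphism of $W$, and form the cyclic algebra
$$\bigoplus_{i=0}^{a-1}(W\otimes_{\mathbb Z_p}K_{\mathfrak l})F^i,\qquad Fw=\sigma(w)F,\quad F^a=\pi.$$
Then $H_{\mathfrak l}(A)$ is a lattice over the order $\Lambda_{\mathfrak l}$ generated in this algebra by $W$, $F$ and $V=pF^{-1}$. We use two standard facts [WM, CS, XY].

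* **(T1)** $\operatorname{Hom}(A,A')\otimes\mathbb Z_\ell=\prod_{\mathfrak l\mid\ell}\operatorname{Hom}_{\Lambda_{\mathfrak l}}(H_{\mathfrak l}(A'),H_{\mathfrak l}(A))$ for every prime $\ell$.
* **(T2)** Replacing finitely many $H_{\mathfrak l}(A)$ by other full lattices in the same rational modules gives the modules of a variety isogenous to $A$.

Let $\mathfrak l\mid p$ be plain. If $a=1$, then $\Lambda_{\mathfrak l}=R_{\mathfrak l}$. Otherwise $\pi$ or $\bar\pi$ is a unit of $R_{\mathfrak l}$, and hence is the norm of a unit of the unramified extension $W\otimes R_{\mathfrak l}$. Rescaling $F$ or $V$ identifies $\Lambda_{\mathfrak l}$ with the skew group ring of this extension, which is $M_a(R_{\mathfrak l})$. By Morita equivalence, we may and do take $\Lambda_{\mathfrak l}=R_{\mathfrak l}$ at every plain ideal.

At a special ideal write $\Lambda=\Lambda_{\mathfrak p}$ and $\mathcal A=\Lambda\otimes\mathbb Q$. Both $F$ and $V$ are topologically nilpotent. Hence $\Lambda$ is local, with radical $J=\Lambda F+\Lambda V$ and residue field $\mathbb F_q$.

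If $A$ has characteristic polynomial $P^n$, comparing dimensions gives
$$H_{\mathfrak l}(A)\otimes\mathbb Q\cong K_{\mathfrak l}^n\quad(\mathfrak l\text{ plain}),\qquad (H_{\mathfrak p}(A)\otimes\mathbb Q)^a\cong\mathcal A^n\quad(\mathfrak p\text{ special}).\tag{2.1}$$

We also use three results about a commutative local $\mathbb Z_\ell$-order $C$ in a product of fields. Let $\mathfrak m$ be its maximal ideal and $\tilde C$ its normalization. Dimensions are taken over $C/\mathfrak m$.

* **(C1)** [DR, Ja; LW, Chapter 4] The order $C$ has finitely many indecomposable lattices if and only if $\dim\tilde C/\mathfrak m\tilde C\le3$ and $\dim\mathfrak m\tilde C/(\mathfrak m+\mathfrak m^2\tilde C)\le1$.
* **(C2)** (Baeth–Luckas; see [LW, Chapter 4].) In that case $C$ has at most three minimal primes, and the ranks of indecomposable lattices at these primes are restricted as follows. With one prime, the rank is $1$, $2$ or $3$. With two, it is one of $(1,0),(0,1),(1,1),(1,2),(2,1),(2,2)$. With three, suitably ordered, it is $(2,1,1)$ or lies in $\{0,1\}^3$.
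* **(C3)** [Ba, LeW] The order $C$ is Bass if and only if $\dim\tilde C/\mathfrak m\tilde C\le2$. In that case each lattice of constant rank $n$ is isomorphic to $S_1\oplus\dots\oplus S_n$ for a unique chain of over-orders $S_1\subseteq\dots\subseteq S_n$.

## 3. Lower bounds

**Lemma 3.1.** *Let $\Omega$ be a local $\mathbb Z_\ell$-order of rank $b$ with residue field $k$. Let $\Gamma$ be an over-order, and let $I$ be a proper two-sided ideal of $\Gamma$ containing $\operatorname{rad}\Omega$. Put $E=\Gamma/I$ and $m=\dim_kE$. Let $\lambda(n)$ be the number of isomorphism classes of full $\Omega$-lattices in $(\Omega\otimes\mathbb Q)^n$.*

(a) *If $m\ge5$, then $\lambda(n)\ge|k|^{(m-4)n^2}$.*

(b) *Suppose that $m\ge4$, or that $m\ge3$ and $E=k\oplus\mathfrak n$ for a two-sided ideal $\mathfrak n$ of square zero. Then $\lambda(n)\ge(\ell^n-1)/(bn+1)^b$.*

*Proof.* (a) Let $U\subseteq E^n$ be a left $k$-subspace containing the standard basis. Its preimage $M_U\subseteq\Gamma^n$ is an $\Omega$-lattice with $\Gamma M_U=\Gamma^n$. An isomorphism $M_U\to M_{U'}$ is therefore right multiplication by some $g\in\mathrm{GL}_n(\Gamma)$. Then $U'=U\bar g$, and the rows of $\bar g^{-1}$ lie in $U$.

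There are at least $|k|^{(m-2)n^2}$ such subspaces of dimension $2n$. Each isomorphism class accounts for at most $|U|^n=|k|^{2n^2}$ of them.

(b) Let $Z'$ be the unramified extension of $\mathbb Z_\ell$ of degree $n$. Write $\Omega',\Gamma',E',k',\mathfrak n'$ for the tensor products with $Z'$. Choose a $k$-basis $1,e_2,\dots,e_m$ of $E$, with $e_i\in\mathfrak n$ in the second case. For $c\in(k')^{m-2}$ put
$$U_c=k'\cdot1+k'\Bigl(e_2+\sum_{i\ge3}c_ie_i\Bigr)\subseteq E'.$$
These submodules are distinct. Let $M_c\subseteq\Gamma'$ be the preimage of $U_c$.

As in (a), an $\Omega'$-isomorphism $M_c\cong M_{c'}$ gives $U_{c'}=U_cg^{-1}$ for a unit $g$ of $E'$ lying in $U_c$. Multiplying $g$ by a central scalar in $\mathbb F_{\ell^n}^\times$ does not change $U_cg^{-1}$. So each class contains at most $|k'|^2/(\ell^n-1)$ of the $M_c$.

In the second case, $U_c=k'\oplus(U_c\cap\mathfrak n')$, and $(U_c\cap\mathfrak n')g^{-1}$ depends only on $g$ modulo $\mathfrak n'$. The bound then improves to $|k'|/(\ell^n-1)$. In both cases we obtain at least $\ell^n-1$ isomorphism classes of $\Omega'$-lattices.

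Viewed over $\Omega$, each $M_c$ is a full lattice in $(\Omega\otimes\mathbb Q)^n$. The multiplication map $Z'\otimes Z'\to Z'$ splits, so $M_c$ is an $\Omega'$-summand of $(M_c|_\Omega)\otimes Z'$. These two lattices have $Z'$-ranks $b$ and $bn$. By Krull–Schmidt, at most $(bn+1)^b$ of our classes have the same restriction to $\Omega$. ∎

**Proposition 3.2.** *If some $\mathfrak l$ is not admissible, then $\log N(r)\gg r$ for large $r$. If some $m(\mathfrak l)\ge5$, then $\log N(r)\gg r^2$ for large $r$.*

*Proof.* The lattice $H_{\mathfrak l}(B)$ is faithful, so $\Lambda_{\mathfrak l}\otimes\mathbb Q$ is a summand of $H_{\mathfrak l}(B^a)\otimes\mathbb Q$. Adding a fixed complementary lattice, and using Krull–Schmidt and (T2), gives $N(r)\ge\lambda(\lfloor r/a\rfloor)$ for $\Omega=\Lambda_{\mathfrak l}$. It remains to construct $\Gamma$ and $I$.

*Plain ideals.* The pair $(\mathcal O_{\mathfrak l},\mathfrak l\mathcal O_{\mathfrak l})$ has $m=m(\mathfrak l)$. If the second admissibility condition fails, take
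$$\Gamma=R_{\mathfrak l}+\mathfrak l\mathcal O_{\mathfrak l},\qquad I=\mathfrak lR_{\mathfrak l}+\mathfrak l^2\mathcal O_{\mathfrak l}.$$
This gives the square-zero case, with $\mathfrak n=\mathfrak l\mathcal O/(\mathfrak l+\mathfrak l^2\mathcal O)$.

*The special ideal.* We construct a pair with $m=\mu$. Let $L$ be a field factor of $K_{\mathfrak p}$, and let $\mathcal A_L$ be the corresponding factor of $\mathcal A$. Since $F^a=\pi$ and $\dim_L\mathcal A_L=a^2$, any order $\Gamma_L\subset\mathcal A_L$ containing $F$ satisfies
$$[\Gamma_L:F\Gamma_L]=q^{\,v(N_{L/\mathbb Q_p}\pi)}.\tag{3.1}$$
The same formula holds for a product of such factors.

Suppose $v(\pi)\le a/2$ in $L$. Let $\Gamma_L$ be the ring generated by $W\otimes\mathcal O_L$, $F$ and $VF^{-1}$. The last two generators commute, normalize $W\otimes\mathcal O_L$, and have $a$-th powers in $\mathcal O_L$. So $\Gamma_L$ is an order normalized by $F$, and the two-sided ideal $I_L=F\Gamma_L$ contains $F$ and $V$. If $v(\pi)>a/2$, exchange the roles of $F$ and $V$. By (3.1), the pair $(\prod\Gamma_L,\prod I_L)$ has $m=\mu$.

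*The exceptional case.* The involution $\alpha\mapsto q/\alpha$ shows that the three roots are $\varepsilon p,\alpha,p^2/\alpha$, with $\varepsilon=\pm1$. So the central unit $t=\pi/p$ satisfies
$$(t-\varepsilon)\bigl(t^2-(2\varepsilon+pc)t+1\bigr)=0$$
for some $c\in\mathbb Z_p$. Put $y=(t-\varepsilon)F^{-1}$. Since $F^2=pt$, the relation becomes $y^3=cy$. Hence $W$, $F$ and $y$ generate an order $\Theta$ normalized by $F$.

The order $\Theta$ contains $t=\varepsilon+Fy$ and $t^{-1}\in\mathbb Z_p[t]$. Thus $p\in F^2\Theta$, and $V=Ft^{-1}\equiv\varepsilon F\pmod{F^2\Theta}$. Take
$$\Gamma=W+F\Theta\supseteq\Lambda,\qquad I=WF+F^2\Theta\supseteq J.$$
By (3.1), $F\Theta/F^2\Theta$ has dimension $3$ over $\mathbb F_q$. Therefore $\Gamma/I=\mathbb F_q\oplus\mathfrak n$, where $\mathfrak n=F\Theta/I$ has dimension $2$ and square zero. ∎

## 4. The indecomposable Dieudonné lattices

We prove Theorem B(b). Let $\mathfrak p$ be special and admissible, and put $k=\mathbb F_q$.

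If $\delta$ is odd, exactly one of $\pm\sqrt q$ is a root of $P$. That root is then rational, so $a$ is even. With this restriction, the solutions of $0<2u+a\delta/2\le3$ are those in the table. In Case VI, $P$ has a rational root and further roots, so it is reducible.

We need the following form of the rejection lemma.

**Lemma 4.1.** *Let $\Omega$ be an order in $\mathcal A$ generated by $W$ and two commuting topologically nilpotent elements $x,y$, each semilinear for a power of $\sigma$. Assume $p\in x\Omega$. Then $\Omega$ is local with radical $\mathfrak j=\Omega x+\Omega y$. Every indecomposable $\Omega$-lattice not isomorphic to $\Omega$ is stable under $\{z\in\mathcal A:z\mathfrak j\subseteq\mathfrak j\}$.*

*Proof.* The ideal $\mathfrak j$ is topologically nilpotent with quotient $k$, which gives the first assertion.

Consider the left module $\Omega^*=\operatorname{Hom}_{\mathbb Z_p}(\Omega,\mathbb Z_p)$. Its quotient $\Omega^*/\mathfrak j\Omega^*$ is dual to the right socle of $\Omega/p\Omega$. That socle is isomorphic to
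$$\{z\in\mathcal A:z\mathfrak j\subseteq\Omega\}/\Omega\ \subseteq\ x^{-1}\Omega/\Omega\ \cong\ \Omega/x\Omega.$$
The right ideals of $\Omega/x\Omega$ are the powers of $(y)$, so the socle is simple. Hence $\Omega^*$ is cyclic, and $\Omega^*\cong\Omega$ by comparing ranks.

Let $M$ be an indecomposable lattice. Dualizing a surjection from a free right module onto $M^*$ embeds $M$ in some $\Omega^h$ with torsion-free cokernel. If a coordinate map $M\to\Omega$ is surjective, then $M\cong\Omega$. Otherwise $M=(M\otimes\mathbb Q)\cap\mathfrak j^{\oplus h}$, which has the stated stability. ∎

The lemma applies to $\Lambda$ with $(x,y)=(F,V)$.

We also use standard facts about hereditary orders [Re]. Suppose that a topologically nilpotent $x\in\Gamma\cap\mathcal A^\times$ normalizes an order $\Gamma$, and that $\Gamma/x\Gamma$ is semisimple. Then $\Gamma$ is hereditary with radical $x\Gamma$. Its lattices are projective, and correspond up to isomorphism to finite $\Gamma/x\Gamma$-modules. Each indecomposable $\Gamma$-lattice spans a simple $\mathcal A$-module.

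### Case I

Since $u=1$, the $e$ roots with $0<v(\alpha)<a/2$ are the roots of a single Eisenstein factor of $P$ over $\mathbb Q_p$. Their valuation is $1/e$, so $ae\ge3$. Thus $K_{\mathfrak p}=K_1\times K_2$, where the factors are totally ramified of degree $e$, with respective uniformizers $\pi$ and $\bar\pi$.

Let $\Lambda_i$ be the image of $\Lambda$ in the factor of $\mathcal A$ over $K_i$. In the first factor $V=(p/\pi^e)F^{ae-1}$. Hence
$$\Lambda_1=\bigoplus_{i=0}^{a-1}(W\otimes\mathcal O_{K_1})F^i.$$
This is the maximal order of a division algebra, with uniformizer $F$, residue field $k$ and $W$-rank $ae$. The same holds for $\Lambda_2$, with uniformizer $V$.

Put $\mathfrak r=\operatorname{rad}(\Lambda_1\times\Lambda_2)$. Then $J\subseteq\mathfrak r$ and $J\mathfrak r=\mathfrak r^2$. Since $ae-1\ge2$, the elements $F,V$ span $\mathfrak r/\mathfrak r^2$. Nakayama's lemma gives
$$J=\mathfrak r,\qquad\Lambda=W+\mathfrak r.\tag{4.1}$$
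By Lemma 4.1, the indecomposables are $\Lambda_1$, $\Lambda_2$ and $\Lambda$.

### Cases II–V

Put $t=FV^{-1}=F^2/p$. It is $\sigma^2$-semilinear and normalizes $\Lambda$. With $\varepsilon=\pm1$, it satisfies the following relations.

* In Case II, $t=\varepsilon$.
* In Case III, $t^2=\varepsilon$.
* In Case IV, $t=\pi/p$ is a unit of the quadratic order $T=\mathbb Z_p[t]$.
* In Case V, $t^3=\varepsilon+cFt$ for some $c\in\mathbb Z_p$.

For the last relation, $a=6$ gives $t^3=\pi/p^3=\varepsilon$. If $a=3$, then $t^3=\pi/\bar\pi$. This equals $1$ if the two roots are real. Otherwise $\pi+\bar\pi\in\mathbb Z_p$ has valuation at least $3/2$. So $F^3+V^3=cp^2$, and $t^3=-1+cFt$.

In each case, therefore, $\Gamma=\sum_{i<\mu}\Lambda t^i$ is an order in which $t$ is a unit, and
$$F\Gamma=\Gamma F=V\Gamma,\qquad F^2\Gamma=p\Gamma,\qquad J^{\mu-1}=F^{\mu-1}\Gamma.\tag{4.2}$$
If $\mu=2$, Lemma 4.1 shows that the indecomposables are $\Lambda$, of rank $4$, and the indecomposable $\Gamma$-lattices. Here $\Lambda\ne\Gamma$, because $[\Gamma:J]=q^2$ by (3.1).

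**Case II.** Here $\Lambda=W\oplus WF$ is the maximal order of a quaternion division algebra. It is the only indecomposable.

**Case III.** The ring $\Gamma/F\Gamma$ is a nonzero quotient of $k[t;\sigma^2]/(t^2-\varepsilon)\cong M_2(\mathbb F_{p^2})$, so it equals this ring. Its simple module has dimension $1$ over $k$. Hence $\Gamma$ has one indecomposable lattice, which has rank $2$ by (4.2).

**Case IV.** We have $\Gamma=(W\otimes T)\oplus(W\otimes T)F$. Choose a unit $\eta\in W\otimes T$ with $\eta\sigma(\eta)=t^{-1}$. Put $\Pi=\eta F$ and $\Delta=W\oplus W\Pi$. Then $\Pi^2=p$ and $\Gamma=\Delta\otimes T$.

Write $\mathcal O_{\mathfrak p}=\mathbb Z_p[\omega]$ with $\omega^2=b\omega-c$. In the ramified case, choose $\omega$ to be a uniformizer. Put
$$y_j=\Pi^j\omega,\qquad\Gamma_j=\Delta\oplus\Delta y_j.$$
Then $y_j^2=b\Pi^jy_j-p^jc$. Let $j_0=-1$ in the ramified case and $j_0=0$ otherwise. For $j\ge j_0$, the lattice $\Gamma_j$ is an order, and $\Gamma=\Gamma_{2n}$.

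For $j>j_0$, Lemma 4.1 applies to $\Gamma_j$ with $(x,y)=(\Pi,y_j)$, and the radical is $\Gamma_{j-1}\Pi$. So an indecomposable $\Gamma_j$-lattice is either $\Gamma_j$ or a $\Gamma_{j-1}$-lattice. The $\Gamma_j$ are pairwise non-isomorphic lattices, since their left multiplier rings differ.

Finally, $\Gamma_{j_0}/\Pi\Gamma_{j_0}$ is $k\times k$ in the split and unramified cases. In the ramified case it is $k[y;\sigma]/(y^2+c/p)\cong M_2(\mathbb F_p)$. So $\Gamma_{j_0}$ is hereditary, with respectively two or one indecomposables, of rank $2$. The indecomposables of rank $4$ are $\Lambda,\Gamma_{2n},\dots,\Gamma_{j_0+1}$.

We record a common feature of the cases treated so far:

> (∗) In Cases I–IV, each indecomposable lattice spans either a copy of $\mathcal A$ or a simple $\mathcal A$-module.

**Case V.** Put $\Omega=W+F\Gamma\supseteq\Lambda$. By (4.2), $F\Gamma\cdot J\subseteq F^2\Gamma=J^2$. So every indecomposable other than $\Lambda$ is an $\Omega$-lattice.

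Let $k_0$ be the fixed field of $\sigma^2$ in $k$, so that $[k:k_0]=3$. As in Case III,
$$\Gamma/F\Gamma=k[t;\sigma^2]/(t^3-\varepsilon)\cong M_3(k_0).$$
In particular $\Omega\neq\Lambda$, since $\dim_kF\Gamma/F^2\Gamma=3$ while $\dim_kJ/J^2\le2$. By Galois descent for the operator $\varepsilon t$, the $\Gamma/F\Gamma$-modules are the spaces $k\otimes_{k_0}X$, with $X$ a $k_0$-vector space.

Send an $\Omega$-lattice $M$ to the pair
$$U=M/F\Gamma M\ \subseteq\ \Gamma M/F\Gamma M=k\otimes_{k_0}X.$$
Here $U$ is a $k$-subspace that generates the larger module over $\Gamma$. Every such pair arises, by taking the preimage of $U$ in a projective cover. Isomorphisms of pairs lift, by projectivity and Nakayama's lemma. We thus obtain a bijection on isomorphism classes that respects direct sums, and $\operatorname{rank}_WM=2\dim_{k_0}X$.

Arbitrary $k$-linear maps $U\to k\otimes_{k_0}X$ are the representations of a species of type $G_2$. By Dlab–Ringel [DlR], this species has one indecomposable for each positive root:
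$$(\dim_{k_0}X,\dim_kU)=(0,1),\ (1,0),\ (1,1),\ (2,1),\ (3,1),\ (3,2).$$
Injectivity and generation exclude exactly the first two. The other four give ranks $2,4,6,6$. The remaining indecomposable $\Lambda$ has rank $a\delta=6$.

### Case VI

The ring $C=\mathbb Z_p[F,V]$ is a commutative local order in $K_{\mathfrak p}[x]/(x^2-\pi)$. It has maximal ideal $\mathfrak m=(F,V)$ and residue field $\mathbb F_p$. Its embeddings in $\overline{\mathbb Q}_p$ send $F$ to $\pm\sqrt\alpha$, where $0<v(\alpha)<2$.

Summing $\min(v(F),v(V))$ over these embeddings gives $\dim\tilde C/\mathfrak m\tilde C=\mu=3$. Since $\mathfrak m\tilde C$ is principal, $\mathfrak m\tilde C/\mathfrak m^2\tilde C$ also has dimension $3$.

Suppose that $F$ and $V$ were linearly dependent in the latter space. Dividing the relation by a generator of $\mathfrak m\tilde C$ shows that all the points $(F:V)=(\alpha:p)$ have the same reduction in $\mathbb P^1(\overline{\mathbb F}_p)$. If $u=1$ this is false, because both $0$ and $\infty$ occur. If $u=0$ it is the exceptional case. So $F$ and $V$ are independent, and $C$ has finitely many indecomposable lattices by (C1).

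Let $(w_i)$ and $(w_i^*)$ be trace-dual bases of $W$ over $\mathbb Z_p$. The separability idempotent $\sum w_i\otimes w_i^*$ is fixed by $\sigma\otimes\sigma$. Hence, for any $\Lambda$-lattice $M$, the map
$$M\to\Lambda\otimes_CM,\qquad z\mapsto\sum_iw_i\otimes w_i^*z,$$
commutes with $W$, $F$ and $V$. It is a section of the multiplication map. By Krull–Schmidt, each indecomposable $\Lambda$-lattice is therefore a summand of $\Lambda\otimes_CX$ for an indecomposable $C$-lattice $X$. There are finitely many such summands.

This proves Theorem B(b). Together with (C1), it shows that $\mathcal X$ is finite when all maximal ideals are admissible. ∎

## 5. From lattices to abelian varieties

Since $\Sigma$ contains all maximal ideals above $p$, the type of a variety determines its isogeny class.

**Lemma 5.1.** *If $\tau(A_1)\le\tau(A)$ componentwise, then $A\cong A_1'\times A_2$ for some $A_1',A_2$ with $\tau(A_1')=\tau(A_1)$.*

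*Proof.* Using (T1), approximate the local inclusions and projections simultaneously at all $\ell\mid d$. This gives $f:A_1\to A$ and $g:A\to A_1$ such that $gf$ is an isogeny of degree prime to $d$. Then $A_1'=f(A_1)$ has the same type as $A_1$.

Consider the restriction map $\operatorname{Hom}(A,A_1')\to\operatorname{End}(A_1')$, whose image is a left ideal. It is surjective after tensoring with $\mathbb Z_\ell$ for $\ell\mid d$, because $fg|_{A_1'}$ becomes a unit. It is also surjective for $\ell\nmid d$, because $T_\ell(A/A_1')$ is then projective over the maximal order $R\otimes\mathbb Z_\ell$. So the map is surjective, and the inclusion of $A_1'$ has a retraction. ∎

For an indecomposable lattice $X$ at $\mathfrak l$, let $U_X\subseteq\mathcal O_{\mathfrak l}^\times$ be the group of reduced norms of automorphisms of $X$. The norm is taken to be $1$ in the factors of $K_{\mathfrak l}$ that kill $X$. Let $\widehat K^\times$ be the group of finite idèles, and let $K_+^\times$ consist of the units of $K$ that are positive at all real places. Define
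$$\operatorname{Cl}(\tau)=\widehat K^\times\Big/\Bigl(K_+^\times\prod_{\tau_X>0}U_X\prod_{\mathfrak l\notin\Sigma}\mathcal O_{\mathfrak l}^\times\Bigr).$$

**Lemma 5.2.** *Let $A$ be isogenous to $B^r$, where $r\ge2$ or $P$ has no real root. The isomorphism classes of type $\tau(A)$ are in bijection with $\operatorname{Cl}(\tau(A))$.*

*Proof.* Put $D=\operatorname{End}(A)\otimes\mathbb Q$. The varieties of the same type as $A$ are those locally isomorphic to $A$ at every $\mathfrak l$. By (T1) and (T2), their isomorphism classes form the set
$$D^\times\backslash\widehat D^\times/(\operatorname{End}(A)\otimes\widehat{\mathbb Z})^\times.$$
No simple factor of $D$ is a totally definite quaternion algebra, and $D$ is ramified at every real place of $K$. Eichler's strong approximation theorem and the norm theorem [Re, §§33–34] therefore identify this set with
$$\widehat K^\times\Big/K_+^\times\prod_{\mathfrak l}\operatorname{Nrd}\operatorname{Aut}H_{\mathfrak l}(A).$$

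Indecomposable lattices have local endomorphism rings. By Gaussian elimination, the automorphism group of a direct sum of them is generated by automorphisms of the summands and elementary unipotent matrices. The latter have reduced norm $1$, so the quotient is $\operatorname{Cl}(\tau(A))$. ∎

By (T2), every $\tau$ with the right rational modules occurs. This completes the proof of Theorem B.

**Proof of Theorem A.** Assume (1), so that $\mathcal X$ is finite.

For (2) we follow the argument of Jones [Jo]. By Lemma 5.1, the type of an indecomposable variety is minimal among nonzero types. By Dickson's lemma, there are finitely many minimal types. Each isogeny class over a finite field contains finitely many isomorphism classes, so (2) holds.

For (3), consider the monoid of types of varieties isogenous to some $B^r$, graded by $r\ge0$. By Lemma 5.1, it contains every nonnegative difference of two of its elements. It is therefore generated by its finitely many minimal nonzero elements. Let $h$ be their number, and let $L$ be the least common multiple of their degrees.

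In a sum of generators of total degree at least $hL$, the copies of some generator contribute at least $L$. So the sum has a subsum of degree exactly $L$. Repeating this, every element of degree $rhL$ is a sum of $r$ elements of degree $hL$. By Lemma 5.1, $B^{hL}$ has the product property.

For (4), fix a subset of $\mathcal X$. The types in the class of $B^r$ with exactly this support are the lattice points in the relative interior of the $r$-th dilate of a fixed rational polytope, possibly empty. By the theorem of Ehrhart and Macdonald, their number is a quasi-polynomial in $r\ge1$. Since $\operatorname{Cl}(\tau)$ depends only on the support, (4) follows.

Each of (2), (3) and (4) bounds $N(r)$ by a polynomial along an arithmetic progression, and so implies (5). Proposition 3.2 gives (5)⇒(1).

It remains to show that $\log N(r)=O(r^2)$ for every $B$. For $\mathfrak l\in\Sigma$ above $\ell$, choose a maximal order $\Gamma\supseteq\Lambda_{\mathfrak l}$, an integer $c\ge1$ with $\ell^c\Gamma\subseteq\Lambda_{\mathfrak l}$, and a full $\Gamma$-lattice $Y$ in $H_{\mathfrak l}(B)\otimes\mathbb Q$. All full $\Gamma$-lattices in a given rational module are isomorphic. So each full lattice $M$ in $H_{\mathfrak l}(B^r)\otimes\mathbb Q$ may be assumed to satisfy
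$$\ell^cY^r\subseteq M\subseteq Y^r.$$
This leaves $\exp(O(r^2))$ types. Moreover, $\operatorname{Aut}M$ contains $1+\ell^c\operatorname{End}_\Gamma(Y)$, acting on the first coordinate. Its reduced norms therefore contain a fixed open subgroup of $\mathcal O_{\mathfrak l}^\times$. Hence $|\operatorname{Cl}(\tau)|$ is bounded independently of $\tau$ and $r$. ∎

## 6. The product property

**Lemma 6.1.** *Let $\mathfrak l$ be plain and admissible.*

(a) *Every atom $Y$ has rank at most $3$, and every summand of constant rank of a power of $Y$ is again a power of $Y$.*

(b) *The ranks of atoms are exactly $1,\dots,\rho(\mathfrak l)$. We have $\rho(\mathfrak l)=1$ if and only if $R_{\mathfrak l}$ is Bass.*

*Proof.* (a) Consider the rank vectors in (C2) modulo constant vectors. An atom corresponds to a minimal nonempty family of indecomposables whose vectors sum to zero. The possible families are the following.

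* With one minimal prime, the only family is $\{0\}$.
* With two, the vectors are $0,\pm1$, and the families are $\{0\}$ and $\{1,-1\}$.
* With three, the vectors are $0$ and $\pm e_i$, where $e_1+e_2+e_3=0$. The families are $\{0\}$, $\{e_i,-e_i\}$ and $\pm\{e_1,e_2,e_3\}$.

In every case (C2) gives rank at most $3$. Also, every linear relation among the members of one family has all coefficients equal. The assertion about summands follows by Krull–Schmidt.

(b) The lattice $R_{\mathfrak l}$ is an atom of rank $1$. By (a) and (C3), it suffices to find an atom of rank $2$ when $m(\mathfrak l)=3$.

Let $1,x,y$ be a basis of $E=\mathcal O/\mathfrak l\mathcal O$ over $k=R/\mathfrak l$. Let $U\subset E^2$ be the $k$-span of $(1,0),(0,1),(x,y)$, and let $M\subset\mathcal O_{\mathfrak l}^2$ be its preimage. Suppose that $M=M_1\oplus M_2$ with both summands of constant rank $1$. Then $U$ is the sum of their images, so one image has dimension at least $2$. That image lies in a cyclic $E$-module. Hence $\det:\bigwedge_k^2U\to E$ has nonzero kernel. But this map sends a basis to $1,y,-x$, a contradiction. ∎

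**Proof of Theorem C.** By (T2) and Lemma 5.1, the product property is equivalent to the following condition at each $\mathfrak l$: for all $r$, every full lattice in $H_{\mathfrak l}(B^r)\otimes\mathbb Q$ is a direct sum of $r$ lattices, each spanning a copy of $H_{\mathfrak l}(B)\otimes\mathbb Q$. The product property implies admissibility by Theorem A, and so do (i) and (ii) together. We may therefore assume that all maximal ideals are admissible.

*Plain ideals.* By (2.1), the condition says that lattices of constant rank $sr$ split into lattices of constant rank $s$. Apply this to $Y^s$ for an atom $Y$. Lemma 6.1(a) shows that the rank of $Y$ divides $s$. Hence $\rho!=\operatorname{lcm}(1,\dots,\rho)$ divides $s$, where $\rho=\rho(\mathfrak l)\le3$.

For the converse, decompose a lattice into atoms. It suffices to show that a list of integers in $\{1,\dots,\rho\}$ whose sum is a positive multiple of $\rho!$ has a sublist of sum $\rho!$. This is clear for $\rho\le2$. For $\rho=3$, we may assume that the list has at most one $3$ and at most two $2$'s. If these sum to at most $6$, complete them with $1$'s. Otherwise they sum to $7$, so the list contains a $1$, and we take $3+2+1$.

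*The special ideal.* Suppose the condition holds. By (2.1), $\Lambda^s$ splits into $a$ lattices of equal rank. Each is free by Krull–Schmidt, so $a\mid s$. In particular $s>1$, and $B$ is simple.

By Honda–Tate theory [WM], $s=2$ if $\pi$ is real. Otherwise $s$ is the least common denominator of the numbers $[L:\mathbb Q_p]\,v(\pi)/a$, where $L$ runs over the $p$-adic completions of $K$, and so $s\mid a$. In both cases $s=a$. Case VI is excluded because $P$ is irreducible. In Case V all values of $v(\pi)/a$ lie in $\{0,\frac12,1\}$, which would give $s\le2<a$. Hence $\mu\le2$.

Conversely, let $s=a$ and $\mu\le2$. Then $H_{\mathfrak p}(B)\otimes\mathbb Q\cong\mathcal A$. Decompose a full lattice in $\mathcal A^r$ into indecomposables, and set aside those that span a copy of $\mathcal A$. By (∗), the others span simple modules whose direct sum is free. They can therefore be grouped so that each group spans one copy of $\mathcal A$. ∎

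## 7. Explicit consequences

**Proof of Corollary D.** By Honda–Tate theory, $P^a$ is the characteristic polynomial of some $B$. The smaller half of the valuations of the roots of $P$ has sum $\mu/2$. So the middle coefficient has valuation at least $\mu/2$, with equality if $\delta=0$. Thus $\mu\le2$. As $\delta$ is even and $a\ge3$, this forces $\delta=0$ and then $u=1$. We are in Case I.

At a plain ideal, (C3) classifies the lattices of rank $ar$ by chains of $ar$ local over-orders. The corresponding norm group is the unit group of the largest order in the chain.

At $\mathfrak p$, the lattices are
$$\Lambda^j\oplus(\Lambda_1\oplus\Lambda_2)^{r-j},\qquad0\le j\le r.$$
The proof of (4.1), with $\pi,\bar\pi$ in place of $F,V$, gives $R_{\mathfrak p}=\mathbb Z_p+\operatorname{rad}\mathcal O_{\mathfrak p}$. This order has index $p$ in $\mathcal O_{\mathfrak p}$, so there is no order strictly between them. We have $\operatorname{Nrd}\Lambda_i^\times=\mathcal O_{K_i}^\times$, and by (4.1)
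$$\operatorname{Nrd}\Lambda^\times=\operatorname{Nrd}\bigl(W^\times(1+\mathfrak r)\bigr)=\mathbb Z_p^\times(1+\operatorname{rad}\mathcal O_{\mathfrak p})=R_{\mathfrak p}^\times.$$
Attach to $j$ the chain consisting of $aj$ copies of $R_{\mathfrak p}$ and $a(r-j)$ copies of $\mathcal O_{\mathfrak p}$. The norm group is again the unit group of the largest order.

The local chains glue to a unique global chain $S_1\subseteq\dots\subseteq S_{ar}$, and $\operatorname{Cl}(\tau)=\operatorname{Pic}(S_{ar})$. Theorem B now applies. ∎

**Example 1.** Take $q=8$ and $P=x^2-2x+8$. Then $P^3$ belongs to a simple threefold with slopes $1/3$ and $2/3$. The order $R=\mathbb Z[\sqrt{-7}]$ has index $2$ in $\mathcal O$, and both orders have class number one. Hence $N(r)=r+1$.

**Example 2: the product property without the Bass condition.** Take $q=64$ and
$$P=(x-8)^4+18x(x-8)^2+54x^2=x^4-14x^3+150x^2-896x+4096.$$
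The values of $\pi+\bar\pi$ are $7\pm3\sqrt3$, so $P$ is a Weil polynomial.

The Newton polygon of $P(x+8)$ at $3$ shows that $P$ is irreducible and that $3$ is totally ramified. The normalized valuations of $\pi-8$ and $3$ are $3$ and $4$. Thus $\mathfrak l=(3,\pi-8)$ is admissible with $m(\mathfrak l)=3$, and $R$ is not Bass.

For $\ell\ge5$, the polynomial $P$ is a product of two coprime quadratics over $\overline{\mathbb F}_\ell$, so $m(\mathfrak l)\le2$ for all $\mathfrak l\mid\ell$. The only maximal ideal above $2$ is $\mathfrak p$. It falls under Case I, and $s=a=6$. By Theorem C, the corresponding simple variety, of dimension $12$, has the product property.

**Example 3: supersingular elliptic curves.** Here $R$ is Bass. We have $\mu=a/2$ if $\pi\in\mathbb Z$, and $\mu=a$ otherwise. So $N(r)$ has polynomial growth exactly when $a\le3$, or when $\pi\in\mathbb Z$ and $a\in\{4,6\}$. If $\pi\in\mathbb Z$ and $a=4$, both indecomposables of Case III have norm group $\mathbb Z_p^\times$. Hence $N(r)=\lfloor r/2\rfloor+1$ for $r\ge2$.

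**Example 4: the square-free classes left out of [M1].** Let $B$ be non-ordinary with square-free characteristic polynomial, and let $a\ge2$. The Newton polygon of $B$ has integral break points, so $a\mid u$ and $\delta$ is even. Hence $\mu$ is a positive multiple of $a$. The special ideal is admissible exactly when $a\in\{2,3\}$ and $B$ has $p$-rank $\dim B-1$. For $a\ge5$, every such $B$ satisfies $\log N(r)\asymp r^2$.
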